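\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\G}{\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}

\title{\bf Graphs cospectral with clique extensions of the square grid graphs, and the Grassmann graphs $J_q(2D,D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for all integers $s\geq2$ and $t\geq1$, a co-edge-regular graph cospectral with the $s$-clique extension of the $(t+1)\times(t+1)$-grid is the $s$-clique extension of that grid or, when $t=3$, of the Shrikhande graph. Co-edge-regularity cannot be omitted for any $s,t\geq2$. For $t\geq800$ and all $s$ we determine every graph with this spectrum; there are exactly $\lfloor s/2\rfloor+1$ of them. As an application of the method, we show that the Grassmann graph $J_q(2D,D)$ is determined by its intersection array for all $q$ and all $D\geq3$.
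\end{abstract}
\centerline{{\bf Mathematics Subject Classification:} 05C50, 05C75, 05E30}

\section{Introduction}

Notation is collected in the next section, and we follow \cite{BCN} for distance-regular graphs.

A regular graph is called co-edge-regular when all pairs of distinct non-adjacent vertices have the same number of common neighbors. The $s$-clique extension of the $(t+1)\times(t+1)$-grid is such a graph, and its spectrum is
\begin{equation}\label{spec}
\big\{\big(s(2t+1)-1\big)^{1},\ (st-1)^{2t},\ (-1)^{(s-1)(t+1)^{2}},\ (-s-1)^{t^2}\big\}.
\end{equation}
Our first result has no restriction on the parameters.

\begin{theorem}\label{main1}
Let $s\geq2$ and $t\geq1$ be integers, and let $\G$ be a co-edge-regular graph with spectrum \eqref{spec}. Then $\G$ is the $s$-clique extension of the $(t+1)\times(t+1)$-grid, or $t=3$ and $\G$ is the $s$-clique extension of the Shrikhande graph.
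\end{theorem}

Hayat, Koolen and Riaz \cite{HKR} proved this for $t\geq11(s+1)^3(s+2)$. Tan, Koolen and Xia \cite{TKX} obtained the analogue for the triangular graph $T(n)$ with $n\geq48s$, and remarked that their method also improves the bound of \cite{HKR}. On the other hand, Ge and Koolen \cite{GeK} showed that the analogue fails for certain Latin square graphs.

Our second result describes what happens without co-edge-regularity. The graphs $\G_p$ in it are defined in Subsection~\ref{switch}, and $\G_0$ is the $s$-clique extension of the grid.

\begin{theorem}\label{main2}
Let $s\geq2$ and $t\geq2$ be integers.
\begin{itemize}
\item[\emph{(i)}] The graphs $\G_0,\G_1,\ldots,\G_{\lfloor s/2\rfloor}$ have spectrum \eqref{spec} and are pairwise non-isomorphic.
\item[\emph{(ii)}] If $t\geq800$, then every graph with spectrum \eqref{spec} is isomorphic to one of them.
\end{itemize}
\end{theorem}

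The main theorem of Yang, Abiad and Koolen \cite{YAK} states that for $s=2$ and large $t$ the graph $\G_0$ is determined by its spectrum. Part (i) shows that this statement is not correct, and part (ii) shows that $\G_1$ is the only exception. The graphs $\G_p$ arise from the switching of Wang, Qiu and Hu \cite{WQH}. Abiad and Ge \cite{AG} applied this switching to clique extensions in the case where the switching set is a clique; ours is not a clique. The lines and cells in the proof of (ii) are modelled on the fat vertices and indecomposable factors of the Hoffman graphs in \cite{KYY,YAK}. We construct them without Ramsey theory, and the resulting bound is independent of $s$.

The spectrum \eqref{spec} is of interest because of the Grassmann graphs. Metsch \cite{Metsch} characterized most graphs $J_q(n,D)$ with $D\geq3$ by their intersection arrays, but not those with $n=2D$. Gavrilyuk and Koolen \cite{GK} settled the case $n=2D$ for $D\geq\chi(q)$, where $\chi(2)=9$, $\chi(3)=8$, $\chi(q)=7$ for $4\leq q\leq6$, and $\chi(q)=6$ for $q\geq7$. Adding Lemma~\ref{gap} below to their approach gives all diameters $D\geq3$. Write $[j]=1+q+\cdots+q^{j-1}$.

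\begin{theorem}\label{main3}
Let $q\geq2$ and $D\geq3$ be integers. Let $G$ be a distance-regular graph of diameter $D$ with $b_j=q^{2j+1}[D-j]^2$ and $c_j=[j]^2$ for $0\leq j\leq D$. Then $q$ is a prime power and $G$ is the Grassmann graph $J_q(2D,D)$.
\end{theorem}

We do not claim that the constant $800$ in Theorem~\ref{main2} is best possible. The Shrikhande graph shows that it cannot be lowered below $4$, and we leave the following open.

\begin{problem}
Does Theorem~\ref{main2}\,(ii) hold for all $t\geq4$?
\end{problem}

\section{Preliminaries}

\subsection{Definitions}

Graphs are finite and simple, and the spectrum of a graph is that of its adjacency matrix. We write $N[x]$ for the set consisting of $x$ and its neighbors. Vertices $x,y$ are \emph{twins} if $N[x]=N[y]$; this is an equivalence relation. A \emph{non-adjacent pair} always consists of distinct vertices. The $n\times n'$-\emph{grid} is the Cartesian product of $K_n$ and $K_{n'}$. The $s$-\emph{clique extension} of a graph replaces each vertex by a clique of order $s$, and each edge by all edges between the two corresponding cliques.

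It is convenient to give each vertex the weight $1/s$. For a subset $X$ of the vertex set $V$ and real functions $f,g$ on $V$, put
\[
\omega(X)=\frac{|X|}{s},\qquad \int_X f=\frac1s\sum_{y\in X}f(y),\qquad \langle f,g\rangle=\int_V fg .
\]
The characteristic function of $X$ is $\one_X$. A function $F$ on $V\times V$ is identified with the operator $(Ff)(x)=\langle F_x,f\rangle$, where $F_x=F(x,\cdot)$. Products, eigenvalues and traces refer to these operators. For instance, $F^2(x,y)=\langle F_x,F_y\rangle$ if $F$ is symmetric. The identity operator is $I$, and $J(x,y)=1$ for all $x,y$.

Let $B(x,y)=1$ if $y\in N[x]$, and $B(x,y)=0$ otherwise. Then $B^2(x,y)=\omega(N[x]\cap N[y])$, and an eigenvalue $\theta$ of the graph corresponds to the eigenvalue $(\theta+1)/s$ of $B$. Finally,
\[
\nu(X)=\omega(X)^2-\langle\one_X,B\one_X\rangle
\]
is the number of ordered non-adjacent pairs in $X$, divided by $s^2$.

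\subsection{Graphs cospectral with clique extensions of the square grid graphs}

Let $\G$ have spectrum \eqref{spec}, and put $m=t+1$. Being cospectral with a connected regular graph, $\G$ is connected and regular. We have $\omega(V)=m^2$ and $\omega(N[x])=2t+1$. The nonzero eigenvalues of $B$ are $2t+1$, $t$ and $-1$, with multiplicities $1$, $2t$ and $t^2$, so $B$ has rank $m^2$.

Let $T$ be the orthogonal projection onto the range of $B$. Comparing the two sides on each eigenspace gives
\begin{equation}\label{quad}
B^2=(t-1)B+tT+2J,\qquad B^3=(t-1)B^2+tB+2(2t+1)J .
\end{equation}
The diagonal of the first identity gives $T(x,x)=1$. From $T^2=T$, $TB=B$ and $T\one_V=\one_V$ we get
\begin{equation}\label{proj}
\langle T_x,T_y\rangle=T(x,y),\qquad \int_{N[y]}T_x=B(x,y),\qquad \int_V T_x=1 .
\end{equation}
In particular, the $T_x$ are unit vectors and $|T(x,y)|\leq1$.

Let $a(x)$ be the weight of the twin class of $x$, let $\Delta(x)$ be the set of neighbors of $x$ that are not twins of $x$, and put $r(x,y)=tT(x,y)$. Twins $x,y$ satisfy $T_x=T_y$ by \eqref{quad}, and hence $T(x,y)=1$. So \eqref{proj} gives
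\begin{equation}\label{first}
\int_{\Delta(x)}r(x,\cdot)=t\big(1-a(x)\big).
\end{equation}

\begin{lemma}\label{twins}
Every vertex $x$ satisfies $a(x)\leq1$. If equality holds for all $x$, then $\G$ is the $s$-clique extension of the $m\times m$-grid, or $t=3$ and $\G$ is the $s$-clique extension of the Shrikhande graph.
\end{lemma}
\begin{proof}
We have $a(x)\leq\langle T_x,T_x\rangle=1$. In the case of equality we argue as in \cite{HKR}. The graph $\G$ is the $s$-clique extension of a regular graph on $m^2$ vertices. As $B$ has rank $m^2$, this graph has spectrum $\{(2t)^1,(t-1)^{2t},(-2)^{t^2}\}$. It is therefore strongly regular with parameters $(m^2,2t,t-1,2)$. By \cite{Shr}, it is the grid or, if $t=3$, possibly the Shrikhande graph.
\end{proof}

The next lemma is used for all three theorems.

\begin{lemma}\label{gap}
Let $y\in\Delta(x)$, $r=r(x,y)$ and $X=N[x]\setminus N[y]$. Then
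\[
\omega(X)=t-r>0,\qquad r\leq1,\qquad \nu(X)\leq2(1-r)\,\omega(X).
\]
\end{lemma}
\begin{proof}
Put $Y=N[y]\setminus N[x]$. By \eqref{quad}, $\omega(N[x]\cap N[y])=t+1+r$. Hence $\omega(X)=\omega(Y)=t-r$, and this is positive because $x,y$ are not twins. Let $f=B_x-B_y=\one_X-\one_Y$. Since $B(x,x)=B(x,y)=B(y,y)$, the second identity in \eqref{quad} gives
\[
\langle f,Bf\rangle=B^3(x,x)-2B^3(x,y)+B^3(y,y)=(t-1)\langle f,f\rangle=2(t-1)\omega(X).
\]
Therefore
\[
\nu(X)+\nu(Y)+2\langle\one_X,B\one_Y\rangle=2\omega(X)^2-2(t-1)\omega(X)=2(1-r)\omega(X).
\]
All three terms on the left are nonnegative, and the lemma follows.
\end{proof}

\subsection{Switched clique extensions}\label{switch}

Take the $s$-clique extension of the $m\times m$-grid on the vertices $(i,j,k)$, where $0\leq i,j\leq t$ and $1\leq k\leq s$. Distinct vertices are adjacent if they agree in $i$ or in $j$. Let $U$ be the set of vertices for which exactly one of $i,j$ is zero. For $0\leq p\leq s$, put
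\[
U_p=\{(i,0,k)\mid i\geq1,\ k\leq p\}\cup\{(0,j,k)\mid j\geq1,\ k>p\}.
\]
The graph $\G_p$ is obtained by deleting all edges inside $U$ and then making each of $U_p$ and $U\setminus U_p$ a clique. Thus $\G_0$ is the original graph, and the map $k\mapsto s+1-k$ shows that $\G_p\cong\G_{s-p}$.

\begin{lemma}\label{mates}
Each $\G_p$ has spectrum \eqref{spec}. If $t\geq2$ and $1\leq p\leq s/2$, then the smallest twin class of $\G_p$ has exactly $p$ vertices.
\end{lemma}
\begin{proof}
In this proof we use ordinary matrices. Let $p\geq1$, and let $A_p$ be the adjacency matrix of $\G_p$. Let $z_p$ be the vector equal to $1$ on $U_p$, to $-1$ on $U\setminus U_p$, and to $0$ elsewhere. The matrix
\[
F=A_p+I-\tfrac12z_pz_p^{\top}
\]
has all entries on $U\times U$ equal to $\frac12$, so also $F=A_0+I-\frac12z_0z_0^{\top}$.

Let $u$ agree with $z_0$ on the vertices with $k\leq p$ and vanish elsewhere. Counting neighbors gives $(A_0+I)u=pt\,z_0$, and $z_0^{\top}u=u^{\top}u=2pt$. Hence $Fu=0$. The reflection $O=I-uu^{\top}/(pt)$ therefore satisfies $OFO=F$ and $Oz_0=z_0-2u=z_p$. It follows that $OA_0O=A_p$.

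For fixed $(i,j)$, the vertices with $k\leq p$ are twins in $\G_p$, and so are those with $k>p$. Thus, for $p\leq s/2$, each twin class has at least $p$ vertices. If $t\geq2$, a twin of $(1,0,1)$ has $(0,0,1)$, $(1,1,1)$ and $(1,2,1)$ in its closed neighborhood. So it has the form $(1,0,k)$, and then $k\leq p$.
\end{proof}

\section{Twins in $\G$}

In this section $\G$ is co-edge-regular and has spectrum \eqref{spec}. By \eqref{quad}, $T_x$ is constant on $V\setminus N[x]$, and by \eqref{proj} its integral over this set is $0$. Hence
\begin{equation}\label{support}
T(x,y)=0\quad\text{and}\quad\omega(N[x]\cap N[y])=2\qquad\text{for all non-adjacent }x,y.
\end{equation}

\begin{proposition}\label{twothirds}
Every vertex $x$ satisfies $a(x)>\frac23$.
\end{proposition}
\begin{proof}
Write $a=a(x)$, $\varepsilon=1-a$, $\Delta=\Delta(x)$ and $r(y)=r(x,y)$. We may assume $\varepsilon>0$. By \eqref{proj}, \eqref{first} and \eqref{support},
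\begin{equation}\label{moments}
\omega(\Delta)=2t+\varepsilon,\qquad\int_\Delta r=t\varepsilon,\qquad\int_\Delta r^2=t^2\varepsilon .
\end{equation}
These are the local valency identities of \cite{HKR} in the present notation. They imply
\begin{equation}\label{moments2}
\int_\Delta(t-r)=2t^2,\qquad\int_\Delta r(t-r)=0 .
\end{equation}
On $\Delta$ we have $t-r>0$, and $r$ is positive somewhere. So the minimum of $r$ on $\Delta$ is negative; call it $-b$.

For $y\in\Delta$, the set $X_y=N[x]\setminus N[y]$ is the set of non-neighbors of $y$ in $\Delta$. Since $T_x$ vanishes outside $N[x]$, Lemma~\ref{gap} and \eqref{proj} give
\begin{equation}\label{mean}
\omega(X_y)=t-r(y),\qquad\int_{X_y}r=t\Big(\int_{N[x]}T_x-\int_{N[y]}T_x\Big)=0 .
\end{equation}
We bound $b$ from both sides.

\begin{claim}\label{cl1}
$2tb\leq a(t-1)(t+b)$. In particular, $t\geq2$.
\end{claim}
\noindent{\bf Proof of Claim \ref{cl1}.}
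Choose $y\in\Delta$ with $r(y)=-b$, and put $W=N[x]\cap N[y]$. By \eqref{proj} and \eqref{support}, we have $\int_Wr=t$, $\int_WT_y=1$ and $\int_WrT_y=-b$. Also $\omega(W)=t+1-b$. Hence
\[
\int_W(1-r)(1-T_y)=(t+1-b)-t-1-b=-2b .
\]
The twins of $x$ contribute $a(1-t)(1+b/t)$ to this integral. On the rest of $W$ the integrand is nonnegative, by Lemma~\ref{gap} and $T_y\leq1$. The claim follows.\qed

\begin{claim}\label{cl2}
$\varepsilon(t-1)(t+b)<tb$.
\end{claim}
\noindent{\bf Proof of Claim \ref{cl2}.}
Let $y,z\in\Delta$ be non-adjacent. By \eqref{support}, $\omega(X_y\cup X_z)\geq2t-1$, so \eqref{mean} gives $r(y)+r(z)\leq1$. For $u\leq1$ we have $u/(t-u)\leq\max\{u,0\}/(t-1)$, with equality only if $u\in\{0,1\}$. Since $r(y),r(z)\leq1$, it follows that
\[
\psi(y,z):=\frac1{t-1}-\frac{r(y)}{t-r(y)}-\frac{r(z)}{t-r(z)}\geq0,
\]
with equality only if $\{r(y),r(z)\}=\{0,1\}$.

Let $\Psi$ be $s^{-2}$ times the sum of the nonnegative numbers $(r(y)+b)(r(z)+b)\psi(y,z)$ over all ordered non-adjacent pairs in $\Delta$. By \eqref{mean}, $\int_{X_y}(r+b)=b(t-r(y))$. Using the symmetry in $y,z$, and then \eqref{moments} and \eqref{moments2}, we find
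\[
\Psi=\frac{b}{t-1}\int_\Delta(r+b)(t-r)-2b\int_\Delta r(r+b)
=2bt\Big(\frac{tb}{t-1}-\varepsilon(t+b)\Big).
\]
It remains to exclude $\Psi=0$.

Suppose $\Psi=0$. Then any non-adjacent $y,z\in\Delta$ with $r(y),r(z)>-b$ satisfy $\{r(y),r(z)\}=\{0,1\}$. By \eqref{mean}, every $X_y$ contains a vertex with $r\geq0$. Hence $r$ takes only the values $-b,0,1$ on $\Delta$. We now look at $X_y$ in the three cases.
\begin{itemize}
\item If $r(y)=0$, then $X_y$ contains no vertex with $r=0$.
\item If $r(y)=1$, then $X_y$ contains no vertex with $r=1$, so $r=0$ on $X_y$ by \eqref{mean}.
\item If $r(y)=-b$, then by the previous case $X_y$ contains no vertex with $r=1$, so again $r=0$ on $X_y$.
\end{itemize}
Thus each non-adjacent pair in $\Delta$ has exactly one vertex in $\Delta_0=\{y\in\Delta\mid r(y)=0\}$. Counting these pairs gives $2t\,\omega(\Delta_0)=\int_\Delta(t-r)=2t^2$, so $\omega(\Delta_0)=t$. But if $r(y)=-b$, then $X_y\subseteq\Delta_0$ has weight $t+b$, a contradiction.\qed

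\medskip
The two claims give $1-a=\varepsilon<a/2$, which proves the proposition.
\end{proof}

\section{Lines in $\G$}

In this section and the next two, $\G$ is an arbitrary graph with spectrum \eqref{spec}, and $t\geq800$.

Call $X\subseteq V$ a \emph{near-clique} if $\omega(X)=t-1+\rho$ with $0\leq\rho\leq4$, and $\nu(X)\leq2\rho\,\omega(X)$. By Lemma~\ref{gap}, for $y\in\Delta(x)$ the set $N[x]\setminus N[y]$ is a near-clique whenever its weight is at most $t+3$.

\begin{lemma}\label{cover}
For each vertex $x$ there are near-cliques $X,X'\subseteq N[x]$ with $\omega(X\cap X')\leq2$ and $\omega\big(N[x]\setminus(X\cup X')\big)\leq4$.
\end{lemma}
\begin{proof}
By \eqref{first}, some $y\in\Delta(x)$ has $r(x,y)\geq0$. Then $X=N[x]\setminus N[y]$ is a near-clique with $\rho\leq1$. By averaging, some $z\in X$ satisfies $\omega(X\setminus N[z])\leq2\rho$. Note that $z\in\Delta(x)$, and put $X'=N[x]\setminus N[z]$. Then $\omega(X\cap X')\leq2\rho$ and $\omega(X')\leq2t+1-\omega(X)+2\rho\leq t+3$. So $X'$ is a near-clique, and $\omega(X\cup X')\geq2t-2-\rho\geq2t-3$.
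\end{proof}

By the spectrum of $B$, the operator
\[
Z=tI+\tfrac1mJ-B
\]
is positive semidefinite with nullity $2t+1$.

\begin{lemma}\label{dichotomy}
If $X_1,X_2$ are near-cliques, then $\omega(X_1\cap X_2)<16$ or $\omega(X_1\cap X_2)>t-18$.
\end{lemma}
\begin{proof}
Put $u=\omega(X_1\cap X_2)$. Every near-clique $X$ satisfies
\[
\langle\one_X,Z\one_X\rangle=\frac tm\,\omega(X)(2-\rho)+\nu(X)\leq(t+3)\Big(6+\frac2m\Big)\leq6t+21 .
\]
The Cauchy--Schwarz inequality for $Z$ now gives
\[
\langle\one_{X_1},B\one_{X_2}\rangle\leq tu+\frac{(t+3)^2}{m}+6t+21\leq tu+7t+27 .
\]
On the other hand, counting only the pairs in $X_1\times X_2$ with a vertex in $X_1\cap X_2$, we get
\[
\langle\one_{X_1},B\one_{X_2}\rangle\geq u\big(\omega(X_1)+\omega(X_2)-u\big)-\frac{\nu(X_1)+\nu(X_2)}2\geq u(2t-2-u)-8(t+3).
\]
Hence $u(t-2-u)\leq15t+51$. For $16\leq u\leq t-18$ the left side is at least $16(t-18)$, which is larger.
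\end{proof}

Call two near-cliques \emph{equivalent} if their intersection has weight greater than $t-18$. This relation is transitive by Lemma~\ref{dichotomy}, since $2(t-18)-(t+3)\geq16$. For each vertex $x$, fix two near-cliques as in Lemma~\ref{cover}. Their equivalence classes are distinct, and we call them the two \emph{lines} on which $x$ lies. We also regard a line as the set of vertices lying on it.

Let $\cL$ be the set of lines, let $\ell_i$ be the weight of the line $i$, and let $(e_i)$ be the standard basis of $\mathbb R^{\cL}$. If $x$ lies on $i$ and $j$, put $v_x=e_i+e_j$. Define $M\colon\mathbb R^{\cL}\to\mathbb R^V$ by $(M\xi)(x)=v_x\cdot\xi$. Let $M^*$ be its adjoint, where $\mathbb R^{\cL}$ has the standard inner product. Put
\[
K=MM^*-B,\qquad\text{so that}\qquad K(x,y)=v_x\cdot v_y-B(x,y).
\]

\begin{lemma}\label{approx}
Every line $i$ has $\ell_i\geq t-10$. Moreover, $|T(x,y)-K(x,y)|\leq\frac1{11}$ for all $x,y$.
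\end{lemma}
\begin{proof}
Let $X$ be a near-clique in the class $i$. If $y\in X$ does not lie on $i$, then $\omega(X\cap N[y])\leq16+16+4$. So these vertices $y$ have total weight at most $8\omega(X)/(\omega(X)-36)<9$. Hence $\ell_i\geq t-10$.

Let $n=v_x\cdot v_y$. Of the four intersections of a near-clique fixed for $x$ with one fixed for $y$, exactly $n$ have weight in $(t-18,t+3]$, and the others have weight less than $16$. With Lemma~\ref{cover} this gives $nt-38\leq B^2(x,y)\leq nt+72$. By \eqref{quad},
\[
t\big(T(x,y)-K(x,y)\big)=B^2(x,y)+B(x,y)-2-nt\in[-40,71],
\]
and $71/t<1/11$.
\end{proof}

\begin{proposition}\label{cells}
There are a partition of $V$ into \emph{cells} and a function $\sigma\colon V\to\{1,-1\}$ such that $K(x,y)=\sigma(x)\sigma(y)$ if $x,y$ lie in the same cell, and $K(x,y)=0$ otherwise. Every cell $c$ has weight $w_c\leq\frac{11}{10}$.
\end{proposition}
\begin{proof}
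The values of $K$ are integers, so by Lemma~\ref{approx} they lie in $\{0,1,-1\}$. Also $K(x,x)=1$. Suppose that $K(x,y)$ and $K(x,z)$ are nonzero. Then the unit vectors $K(x,y)T_y$ and $K(x,z)T_z$ are within distance $\sqrt{2/11}$ of $T_x$, so their inner product is at least $7/11$. By Lemma~\ref{approx}, $K(y,z)=K(x,y)K(x,z)$. This yields the partition and the signs.

For a cell $c$, put $\kappa_c=\sigma\one_c$. As $T$ is an orthogonal projection, $\frac{10}{11}w_c^2\leq\langle\kappa_c,T\kappa_c\rangle\leq w_c$.
\end{proof}

We keep the notation $\kappa_c$, and we choose $\sigma=1$ on every cell on which $\sigma$ is constant. We have $K\kappa_c=w_c\kappa_c$, and $K$ vanishes on the orthogonal complement of the $\kappa_c$. So all eigenvalues of $K$ lie in $[0,\frac{11}{10}]$.

If $v_x=v_y$, then $K(x,y)=2-B(x,y)$ must equal $1$. In that case $x$ and $y$ have the same cell and sign, so $B_x=B_y$. Therefore the intersection of two distinct lines $i,j$ lies in a single cell and consists of twins, and its weight $h_{ij}$ is at most $1$.

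\section{The number of lines and cells}

Let $\cD\subseteq\mathbb R^{\cL}$ be spanned by the vectors $\sigma(x)v_x-\sigma(y)v_y$ with $x,y$ in the same cell, and let $d=\dim\cD$. A line is \emph{ordinary} if the corresponding coordinate vanishes on $\cD$, and \emph{special} otherwise. Each spanning vector has at most four nonzero entries, so there are at most $4d$ special lines. If an ordinary line meets a cell, then it contains that cell, and $\sigma=1$ on that cell.

A cell $c$ is \emph{heavy} if $w_c>1$. Let $R$ be the number of cells, and $\eta$ the number of heavy cells.

\begin{lemma}\label{count}
The following hold:
\begin{itemize}
\item[\emph{(i)}] $|\cL|\in\{2m-1,2m\}$;
\item[\emph{(ii)}] $m^2-\eta/10\leq R\leq m^2+1-d$;
\item[\emph{(iii)}] $\eta\leq|\cL|-\dim\operatorname{span}\{M^*\kappa_c\mid w_c=1\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The matrix $Q=M^*M$ has the same nonzero eigenvalues as $B+K$. By Weyl's inequalities, $2t+1$ eigenvalues of $Q$ are at least $t$, and all others are at most $\frac{11}{10}$. In particular $|\cL|\geq2m-1$.

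Write $Q=\operatorname{diag}(\ell_i)+H$, where $H$ has zero diagonal and off-diagonal entries $h_{ij}$. The row sums of $H$ are the $\ell_i$, so $H$ has an eigenvalue at least $t-10$. If $|\cL|\geq2m+1$, then $H$ also has two eigenvalues at most $\frac{11}{10}-(t-10)$. This gives
\[
3(t-12)^2\leq\operatorname{tr}H^2\leq\sum_{i\neq j}h_{ij}=2m^2,
\]
which is false for $t\geq800$.

(ii) The lower bound follows from $\sum_cw_c=m^2$ and $w_c\leq\frac{11}{10}$. Let $\mathcal W$ be spanned by the $\kappa_c$ and the range of $M$. A vector $M\xi$ lies in the span of the $\kappa_c$ if and only if $\xi\perp\cD$. Hence $\dim\mathcal W=R+d$. As $\mathcal W$ contains the range of $B$, the space $\mathcal W\cap\ker B$ has dimension $R+d-m^2$.

For $f$ in this space put $\xi=M^*f$, so that $M\xi=Kf$. If $\xi=0$, then $Kf=0$, so $f\perp\mathcal W$ and $f=0$. Thus $f\mapsto\xi$ is injective. Moreover,
\[
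\xi\cdot Q\xi=\langle Kf,Kf\rangle\leq\tfrac{11}{10}\langle f,Kf\rangle=\tfrac{11}{10}\,\xi\cdot\xi .
\]
By the proof of (i), $Q$ has at most one eigenvalue below $t$. So $R+d-m^2\leq1$.

(iii) Let $f=\sum\lambda_c\kappa_c$, summed over the cells with $w_c\geq1$, and suppose $M^*f=0$. Then $Bf=-Kf$, so
\[
0\leq\langle f,(B+I)f\rangle=\sum\lambda_c^2w_c(1-w_c).
\]
Hence $\lambda_c=0$ for every heavy $c$. So the vectors $M^*\kappa_c$ with $c$ heavy are linearly independent modulo those with $w_c=1$.
\end{proof}

The lemma gives $\eta\leq2m$ and $d\leq1+\eta/10\leq1+m/5$. Hence there are at least $\frac65m-5$ ordinary lines.

\section{The intersections of lines}

We first show that the ordinary lines form a grid.

\begin{lemma}\label{grid}
We have $|\cL|=2m$, and the ordinary lines split into two classes $\cP_+$ and $\cP_-$, each with at least six members, such that the following hold:
\begin{itemize}
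\item[\emph{(i)}] lines in the same class are disjoint, and lines in different classes meet in a cell of weight $1$;
\item[\emph{(ii)}] $\sum_{c\subseteq i}w_c/(t+w_c)=1$ for every ordinary line $i$;
\item[\emph{(iii)}] for a special line $\alpha$ and an ordinary line $i$, the number $\sum_{c\subseteq i}\omega(c\cap\alpha)/(t+w_c)$ depends only on $\alpha$ and the class of $i$, and its values for the two classes add up to $1/m$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $J_{\cL}$ be the all-ones matrix indexed by $\cL$. Put
\[
E=tI+K,\qquad C=I-\frac1{4m}J_{\cL},\qquad S=M^*E^{-1}M .
\]
Both $E$ and $C$ are positive definite. Each vertex lies on two lines, so $MJ_{\cL}M^*=4J$ and $Z=E-MCM^*$. Hence the largest eigenvalue of $E^{-1/2}MCM^*E^{-1/2}$ is $1$, with multiplicity $2t+1$. The same holds for $C^{1/2}SC^{1/2}$, which has the same nonzero eigenvalues. Thus $C^{-1}-S$ is positive semidefinite of rank $|\cL|-(2t+1)\leq1$. In other words,
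\begin{equation}\label{S1}
S=I+\frac1{4m-|\cL|}J_{\cL}-\gamma\gamma^{\top}
\end{equation}
for some $\gamma\in\mathbb R^{\cL}$, where $\gamma=0$ if $|\cL|=2m-1$.

For an ordinary line $i$ we have $Me_i=\sum_{c\subseteq i}\kappa_c$, and so
\begin{equation}\label{S2}
S_{ij}=\sum_{c\subseteq i}\frac{\omega(c\cap j)}{t+w_c}\qquad(j\in\cL).
\end{equation}
In particular $\sum_jS_{ij}=2S_{ii}$. If $|\cL|=2m-1$, then \eqref{S1} gives $\sum_jS_{ij}<2<2S_{ii}$. So $|\cL|=2m$, and the equation becomes
\[
2\gamma_i^2-\Big(\sum_j\gamma_j\Big)\gamma_i-\frac1m=0 .
\]
Therefore, on ordinary lines, $\gamma_i$ takes one of two values $\gamma_+>0>\gamma_-$ with $\gamma_+\gamma_-=-1/(2m)$. Let $\cP_\pm$ be the corresponding classes.

The intersection of two distinct ordinary lines $i,j$ is empty or a cell. So \eqref{S1} and \eqref{S2} give
\[
\frac{h_{ij}}{t+h_{ij}}=\frac1{2m}-\gamma_i\gamma_j .
\]
If $i,j$ are in different classes, then $h_{ij}=1$. If both are in $\cP_\pm$, then $h_{ij}$ is a constant $h_\pm<1$.

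Replacing $\gamma$ by $-\gamma$ if necessary, we may assume that $\cP_+$ contains four lines $i_1,\ldots,i_4$. If $h_+>0$, then
\[
f=\one_{i_1\cap i_2}-\one_{i_2\cap i_3}+\one_{i_3\cap i_4}-\one_{i_4\cap i_1}
\]
is nonzero and $M^*f=0$, so $Bf=-h_+f$. But $B$ has no eigenvalue in $(-1,0)$. Hence $h_+=0$. It follows that $\gamma_\pm=\pm(2m)^{-1/2}$ and $h_-=0$. This proves (i), and (ii) and (iii) now follow from \eqref{S1} and \eqref{S2}.

By (ii), every ordinary line has weight greater than $t$. So by (i), $|\cP_\pm|<m^2/t$, that is, $|\cP_\pm|\leq m+1$. Each class therefore has at least $(\frac65m-5)-(m+1)\geq6$ members.
\end{proof}

\begin{proposition}\label{classify}
The graph $\G$ is isomorphic to $\G_p$ for some $0\leq p<s$.
\end{proposition}
\begin{proof}
For $i\in\cP_+$ and $j\in\cP_-$, the cell $c=i\cap j$ has $w_c=1$ and $M^*\kappa_c=e_i+e_j$. These vectors span a space of dimension $|\cP_+|+|\cP_-|-1\geq2m-4d-1$. By Lemma~\ref{count}, $\eta\leq4d+1$ and $d\leq1+(4d+1)/10$. Hence $d\leq1$ and $\eta\leq5$.

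If $d=0$, then all lines are ordinary. By Lemma~\ref{grid}(i) every twin class has weight $1$, so $\G\cong\G_0$ by Lemma~\ref{twins}.

From now on let $d=1$. Lemma~\ref{count}(ii) gives $R=m^2=\sum_cw_c$, and therefore
\begin{equation}\label{deficit}
\sum_{w_c<1}(1-w_c)=\sum_{w_c>1}(w_c-1)\leq\frac12 .
\end{equation}
If $x$ lies in the cell $c$ and on the lines $i,j$, then evaluating $B\one_V=MM^*\one_V-K\one_V$ at $x$ gives
\begin{equation}\label{degree}
\ell_i+\ell_j=2t+1+\sigma(x)\int_V\kappa_c .
\end{equation}
The last term equals $w_c$ when $c$ lies in an ordinary line. In particular, by Lemma~\ref{grid}(i), $\ell_i$ is constant on each of $\cP_+$ and $\cP_-$.

\begin{claim}\label{cl3}
No ordinary line contains a heavy cell.
\end{claim}
\noindent{\bf Proof of Claim \ref{cl3}.}
Suppose that a heavy cell $c$ lies in an ordinary line $i$. Let $\alpha$ be the second line through some vertex of $c$. It is special, by Lemma~\ref{grid}(i). By Lemma~\ref{grid}(iii), every line in the class of $i$ contains a cell that meets $\alpha$. These cells are distinct, and by \eqref{degree} they all have weight $w_c$. Hence $\eta\geq6$, a contradiction.\qed

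\begin{claim}\label{cl4}
Every line has weight $m$, every cell has weight $1$, and $\sigma=1$ everywhere.
\end{claim}
\noindent{\bf Proof of Claim \ref{cl4}.}
Let $i$ be an ordinary line consisting of $n$ cells. By Lemma~\ref{grid}(ii),
\[
m=\sum_{c\subseteq i}\frac{mw_c}{t+w_c}.
\]
By Claim~\ref{cl3}, each term lies in $[w_c,1]$, and it equals $1$ only if $w_c=1$. So \eqref{deficit} gives $n-\frac12\leq m\leq n$. Hence $n=m$, all cells in $i$ have weight $1$, and $\ell_i=m$.

By Lemma~\ref{grid}(iii), every special line meets an ordinary line, so it has weight $m$ by \eqref{degree}. Now \eqref{degree} says that $\sigma(x)\int_V\kappa_c=1$ for every cell $c$ and every $x\in c$. Thus $\sigma$ is constant on $c$, and $w_c=1$.\qed

\medskip
Since $d=1$, some cell $c$ contains vertices $x,y$ with $v_x\neq v_y$. As $v_x\cdot v_y=1+B(x,y)\geq1$, we can write $v_x=e_{i_0}+e_\alpha$ and $v_y=e_{i_0}+e_\beta$. Then $\cD$ is spanned by $e_\alpha-e_\beta$. So $\alpha$ and $\beta$ are the only special lines, and $|\cP_+|+|\cP_-|=2t$.

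We may assume $i_0\in\cP_+$. The line $i_0$ consists of $c=i_0\cap(\alpha\cup\beta)$ and one cell for each line of $\cP_-$. Hence $|\cP_-|=t$, and so $|\cP_+|=t$.

Number the lines of each class from $1$ to $t$, and label the intersection of the $i$-th line of $\cP_+$ and the $j$-th line of $\cP_-$ by $(i,j)$. Each ordinary line has exactly one further cell, which lies in $\alpha\cup\beta$; label these cells $(i,0)$ and $(0,j)$ respectively. Put $p=|c\cap\alpha|$, so that $0<p<s$. By Lemma~\ref{grid}(iii), $\alpha$ contains exactly $p$ vertices of each cell $(i,0)$ and $s-p$ vertices of each cell $(0,j)$. The other vertices of these cells lie on $\beta$. The remaining $s$ vertices of $\G$ form the cell $\alpha\cap\beta$, which we label $(0,0)$.

Finally, $B=MM^*-K$ shows that vertices in different cells are adjacent exactly when they share a line, and that distinct vertices in one cell are adjacent exactly when they share both lines. This is the graph $\G_p$.
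\end{proof}

\section{Proofs of the main results}

\noindent{\bf Proof of Theorem \ref{main1}.}
Let $x$ be a vertex. Choose $y\in\Delta(x)$ and $z\in N[x]\setminus N[y]$. The set $N[y]\cap N[z]$ contains $x$, is a union of twin classes, and has weight $2$ by \eqref{support}. By Lemma~\ref{twins} and Proposition~\ref{twothirds}, each twin class has weight in $(\frac23,1]$. So the set consists of exactly two classes, both of weight $1$. Hence $a(x)=1$ for all $x$, and Lemma~\ref{twins} applies.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{main2}.}
Part (i) follows from Lemma~\ref{mates}, since all twin classes of $\G_0$ have $s$ vertices. Part (ii) follows from Proposition~\ref{classify} and $\G_p\cong\G_{s-p}$.\qed

\medskip
For Theorem~\ref{main3} we need three known results. The graph $G$ in that theorem has classical parameters $(D,q,q,q[D])$. Statements (A) and (B) below are Theorems 3.3 and 3.1 of \cite{GK} for these parameters; both hold for $D\geq3$ and go back to work of Terwilliger. Statement (C) is the theorem of Numata, Cohen and Cooperstein \cite[Theorem 9.3.8]{BCN}. The \emph{local graph} at a vertex is the subgraph induced on its neighbors.

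\begin{itemize}
\item[(A)] If an eigenvalue $\theta$ of a local graph of $G$ has an eigenvector orthogonal to the all-ones vector, then
\[
(\theta+1)(\theta+q+1)\big(\theta+1-q^2[D-1]\big)^2\leq0 .
\]
\item[(B)] Let $x,y,z$ be pairwise adjacent in $G$. Let $n_i$ be the number of vertices at distance $i$ from $x$ and at distance $i+1$ from both $y$ and $z$. Then
\[
n_i=\frac{b_1\cdots b_i}{c_1\cdots c_i}\Big(\frac{[i]}{b_1}\,n_1-q[i-1]\Big)\qquad(1\leq i\leq D-1).
\]
\item[(C)] Suppose that in a finite connected graph the common neighbors of any two vertices at distance $2$ induce a grid with both sides at least $2$, and the common neighbors of any three pairwise non-adjacent vertices form a coclique. Then the graph is complete, a Johnson graph, a Grassmann graph, or a quotient of a Johnson graph $J(2k,k)$ in which each $k$-set is identified with the image of its complement under the identity or an involution with at least $10$ fixed points.
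\end{itemize}

\noindent{\bf Proof of Theorem \ref{main3}.}
Put $s=q$ and $t=q[D-1]$, and let $\G$ be the local graph of $G$ at a vertex $x$. It has $b_0=sm^2$ vertices and valency $b_0-b_1-1=s(2t+1)-1$. The spectrum of $\G$, the divisibility condition and the use of (C) below follow \cite{GK}. We include the arguments to make clear that they need only $D\geq3$.

By (A), on the orthogonal complement of $\one_V$ the operator $B$ of $\G$ has the eigenvalue $t$ with some multiplicity $g\geq0$, and further eigenvalues $-u_i$ with $0\leq u_i\leq1$. From $\operatorname{tr}B=m^2$ and $\operatorname{tr}B^2=m^2(2t+1)$ we get
\[
\sum u_i=(g-t)t,\qquad\sum u_i^2=(2t+1-g)t^2 .
\]
The inequality $\sum u_i^2\leq\sum u_i$ gives $g\geq2t$. Then $\sum u_i>0$, so $\sum u_i^2>0$ and $g=2t$. Both sums now equal $t^2$, so every $u_i$ is $0$ or $1$. Hence $\G$ has spectrum \eqref{spec}.

Let $y$ be a vertex of $\G$, let $z\in\Delta(y)$, and put $r=r(y,z)$. In (B), $n_1$ counts the vertices of $\G$ outside $N[y]\cup N[z]$, so $n_1=q(t^2-t)+qr$. We have $b_1\cdots b_{D-1}/(c_1\cdots c_{D-1})=q^{D^2-1}$, and so
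\[
n_{D-1}=\frac{q^{D^2-4}\,n_1}{[D-1]}-q^{D^2}[D-2].
\]
Since $[D-1]$ is coprime to $q$, it divides $n_1$, and hence it divides the integer $qr$. But Lemma~\ref{gap} gives $qr\leq q<[D-1]$. Therefore $r(y,z)\leq0$ for all $z\in\Delta(y)$, and \eqref{first} gives $a(y)\geq1$. As $t\geq6$, Lemma~\ref{twins} shows that every local graph of $G$ is the $q$-clique extension of the $m\times m$-grid.

In such a local graph every closed neighborhood is a union of two cliques, so no vertex has three pairwise non-adjacent neighbors. This gives the second hypothesis of (C).

For the first hypothesis, let $\Sigma$ be induced on the common neighbors of two vertices at distance $2$ in $G$. It has $c_2=(q+1)^2$ vertices. A local graph of $\Sigma$ is induced on the common neighbors of a non-adjacent pair in a local graph of $G$, so it is the disjoint union of two copies of $K_q$. Hence $\Sigma$ is the line graph of a triangle-free $(q+1)$-regular graph on $2(q+1)$ vertices. The only such graph is $K_{q+1,q+1}$, so $\Sigma$ is the $(q+1)\times(q+1)$-grid.

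Thus (C) applies. The graphs listed there, other than the Grassmann graphs, have cliques or grids as local graphs. The local graphs of $G$ are neither, since they are not complete and contain distinct twins. So $G$ is a Grassmann graph $J_{q'}(n,D)$ with $n\geq2D$. Comparing $c_2$ gives $q'=q$, and comparing $b_0$ gives $n=2D$.\qed

\end{document}
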